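\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
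\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lam}{\Lambda}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\bil}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert_T}

\begin{document}

\title{Growth and Coverings of Tubular Jacobian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the one-parameter families of modules over every tubular Jacobian
algebra: in dimension $d$ they correspond to pairs of opposite lattice points
on the $d$-th dilate of an explicit polygon. The growth is therefore linear,
and we find the optimal constants for each tubular type. We also settle the
conjecture of Geiss and González-Silva that the natural Galois covering is
iterated tubular. It holds for the types $(2,2,2,2)$ and $(3,3,3)$ if branches
are allowed, and it fails for $(4,4,2)$ and $(6,3,2)$. We determine all
exceptions.
\end{abstract}

\maketitle

\section{Introduction}
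Let $\XX$ be a weighted projective line of type $(2,2,2,2)$, $(3,3,3)$,
$(4,4,2)$ or $(6,3,2)$ over an algebraically closed field $K$. Its cluster
category $\cC=\cD^b(\coh\XX)/\bil{\tau^{-1}[1]}$ is triangulated and
$2$-Calabi-Yau~\cite{Ke}, and the cluster tilting objects of $\cC$ are the
tilting sheaves~\cite{BKL}. The endomorphism ring $\Lam=\End_\cC(T)$ of a basic
cluster tilting object $T=T_1\oplus\cdots\oplus T_n$ is called a
\emph{tubular Jacobian algebra}.

Geiss and González-Silva~\cite{GG} proved that $\Lam$ is the Jacobian algebra
of a non-degenerate potential, and that it is tame of polynomial growth. For
one algebra of each type they checked that the Galois covering $\tL$ given by
the natural $\ZZ$-grading is iterated tubular in the sense of de la Peña and
Tomé~\cite{PT}. They reached the other algebras by mutation,
using~\cite{GLS}, and conjectured that $\tL$ is iterated tubular for all $T$.
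It is now known that over $\mathbb C$ every non-degenerate potential on the
quiver of such an algebra gives again a tubular Jacobian algebra,
see~\cite[Prop.~9.15]{GLS} and~\cite{FG}.

Our first result replaces the polynomial estimate by an exact formula. Write
$\mu_\Lam(d)$ for the number of one-parameter families in dimension $d$, see
Section~\ref{ssec:growth}. Put $v_i=(\rk T_i,\deg T_i)$, and for $h\in\RR^2$
let
\[
\delta_T(h)=\bigl(|\det(v_i,h)|\bigr)_{1\le i\le n},\qquad
\nm{h}=\sum_{i=1}^n|\det(v_i,h)|.
\]
This is a norm on $\RR^2$. Let $\kappa_T>0$ be half the area of its unit ball.

\begin{theorem}\label{thm:growth}
Let $\Lam=\End_\cC(T)$ be a tubular Jacobian algebra.
\begin{itemize}
\item[(a)] The dimension vectors of infinitely many indecomposable
$\Lam$-modules are precisely the $\delta_T(h)$ with $0\ne h\in\ZZ^2$. Each of
them carries a single one-parameter family, and for all $d\ge1$
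\[
\mu_\Lam(d)=\tfrac12\,\#\{h\in\ZZ^2\mid \nm{h}=d\}.
\]
In particular $\sum_{e\le d}\mu_\Lam(e)=\kappa_Td^2+O(d)$.
\item[(b)] We have $\mu_\Lam(d)\le\theta d$ for all $d$, and
$\kappa_T\le\kappa$, with the following constants.
\[
\begin{array}{c|cccc}
\text{type}&(2,2,2,2)&(3,3,3)&(4,4,2)&(6,3,2)\\\hline
\theta&3/4&1/2&1/2&1/2\\
\kappa&1/9&5/96&5/128&4/169
\end{array}
\]
\item[(c)] For every $\XX$, each of the two bounds in \textup{(b)} is attained.
\end{itemize}
\end{theorem}

Thus $\Lam$ is of linear growth, and $\mu_\Lam(d)$ is never $o(d)$.

The conjecture can be read in two ways, since~\cite{PT} allows branch
extensions while the working definition in~\cite[Sec.~2.2]{GG} does not. We
decide it in both. Let $T_{(q)}$ be the sum of the $T_i$ of slope $q$.

\begin{theorem}\label{thm:cover}
Let $\Lam=\End_\cC(T)$ be a tubular Jacobian algebra.
\begin{itemize}
\item[(a)] The convex tubular subcategories of $\tL$ form a chain
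$(B_j)_{j\in\ZZ}$ in which neighbours meet in a tame concealed algebra. Each
indecomposable $\tL$-module is supported on the union of two neighbours.
\item[(b)] The following are equivalent:
\begin{itemize}
\item[(i)] $\tL$ is iterated tubular;
\item[(ii)] some Galois covering of $\Lam$ is iterated tubular;
\item[(iii)] $\End_{\coh\XX}(T_{(q)})$ is hereditary for all $q$.
\end{itemize}
This holds for all $T$ if and only if the type is $(2,2,2,2)$ or $(3,3,3)$.
\item[(c)] $\tL$ is iterated tubular without branches if and only if all $T_i$
are quasi-simple. This holds for all $T$ if and only if the type is
$(2,2,2,2)$.
\end{itemize}
\end{theorem}

We work with sheaves throughout, and use neither mutation nor the tameness
result of~\cite{GG}. The main tools are due to Lenzing and
Meltzer~\cite{LM1,LM2,LM3}: any slope can be moved to $\infty$, and the torsion
part of a tilting sheaf consists of branches. The realization of $\tL$ inside
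the derived category is taken from~\cite{ABS,KZ,Zhu}. Absolute values of the
Euler form appear as dimension vectors in Ringel's work on cluster-concealed
algebras~\cite{Ri2}. Linear growth of tubular algebras is a consequence of
Ringel's classification~\cite{Ri1}, and Theorem~\ref{thm:cover}(a) is close to
the description of their derived categories in~\cite{HR}. To our knowledge the
counting formula, the optimal constants and the answer to the conjecture are
new.

In Section~\ref{sec:fam} we find the one-parameter families. The constants are
obtained in Section~\ref{sec:est} by moving a shortest lattice vector to slope
$\infty$. In Section~\ref{sec:cov} we show that a zero relation in a branch is
the only obstruction to the conjecture.

\section{Preliminaries}
\subsection{Sheaves}\label{ssec:sheaves}
We recall some facts from~\cite{GL,LM1,LM3}. Let $\cD=\cD^b(\coh\XX)$ and
$F=\tau^{-1}[1]$. Let $p=2,3,4,6$ be the largest weight, so that
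$n=6,8,9,10$ respectively. A simple sheaf at a point of weight $q$ has degree
$p/q$. The category $\coh\XX$ is hereditary with Serre duality
$\Ext^1(X,Y)\cong D\Hom(Y,\tau X)$. The translation $\tau$ has order $p$ and
preserves $v(X)=(\rk X,\deg X)$. The Euler form satisfies
\begin{equation}\label{eq:RR}
\sum_{k=0}^{p-1}\bil{\tau^kX,Y}=\det(v(X),v(Y)).
\end{equation}
Its quadratic form is positive semidefinite, has the $\tau$-fixed classes as
radical, and takes the value $0$ or $1$ on indecomposables.

The \emph{phase} $\varphi(X)\in(0,1]$ of an indecomposable sheaf is defined by
$\deg X/\rk X=-\cot\pi\varphi(X)$, so torsion sheaves have phase $1$. Put
$\varphi(X[k])=\varphi(X)+k$. For indecomposable $X,Y\in\cD$ with
$\Hom(X,Y)\ne0$ we have $\varphi(X)\le\varphi(Y)\le\varphi(X)+1$. For every
phase $\varphi$ which occurs, there is an autoequivalence of $\cD$ that
preserves the order of phases, acts on $v$ by a matrix in
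$\mathrm{SL}_2(\ZZ)$, and takes the indecomposables with phase in
$(\varphi-1,\varphi]$ to the indecomposable sheaves. Every rational slope
occurs. In particular, the indecomposables of a given phase form a family of
tubes equivalent to that of the torsion sheaves.

\subsection{Cluster tilting objects}\label{ssec:ct}
Modules are finite dimensional right modules, or contravariant functors.
Arrows point in the direction of morphisms. The indecomposables of $\cC$ are
the indecomposable sheaves, and
\[
\Hom_\cC(X,Y)=\Hom(X,Y)\oplus\Ext^1(X,\tau^{-1}Y).
\]
The functor $\Hom_\cC(T,-)$ induces an equivalence
$\cC/\add\tau T\cong\md\Lam$, see~\cite{KR}. A sheaf $X$ with
$\Ext^1(T,X)=0=\Ext^1(X,T)$ lies in $\add T$.

We may apply one of the autoequivalences above to $T$ and then replace each
summand by its $F$-translate in $\coh\XX$. This preserves $\Lam$, and it
changes the $v_i$ only by signs and by a common matrix in
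$\mathrm{SL}_2(\ZZ)$. We call it \emph{moving} the given phase, or the
corresponding primitive vector of $\ZZ^2$, \emph{to $\infty$}.

\subsection{Growth}\label{ssec:growth}
A \emph{one-parameter family} is a $K[x]$-$\Lam$-bimodule $M$ which is free of
finite rank over $K[x]$. Its members are the modules $M/(x-\xi)M$ with
$\xi\in K$, and they all have the same dimension vector. By $\mu_\Lam(d)$ we
denote the least number of families whose members include all but finitely
many isomorphism classes of indecomposables of dimension $d$. One may replace
$K[x]$ by a localization $K[x,\psi^{-1}]$, since a bimodule over the latter
contains a $\Lam$-stable $K[x]$-lattice.

\subsection{Tubular and iterated tubular algebras}
We follow~\cite[Ch.~4, 5]{Ri1}. A \emph{branch} is a finite rooted tree in
which each vertex has at most one left child and at most one right child. It
is regarded as a category, with an arrow from each left child to its parent
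and from each parent to its right child. A vertex $x$ with a left child $y$
and a right child $z$ is called a \emph{fork}. The relations are that
$y\to x\to z$ is zero for every fork. So a branch is hereditary if and only if
it has no fork.

Given modules $E_i$ over a locally bounded category $\Gamma$ and branches
$\cK_i$ with roots $w_i$, the \emph{branch extension} $\Gamma[E_i,\cK_i]_i$ is
the disjoint union of $\Gamma$ and the $\cK_i$, with the additional morphisms
\[
\Hom(V,x)=\cK_i(w_i,x)\otimes E_i(V)\qquad(V\in\Gamma,\ x\in\cK_i).
\]
A module $E$ in a tube is a \emph{ray module} if the indecomposables of the
tube which receive a non-zero map from $E$ form an infinite chain
$E=E[1]\to E[2]\to\cdots$ of irreducible maps, and $\Hom(E,E[k])$ is spanned by
the composite. We write $\cT_\infty$ for the last tubular family of a tubular
algebra.

For an infinite category $\Gamma$, the construction of~\cite{PT} is continued
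in both directions, as follows.

\begin{definition}\label{def:it}
$\Gamma$ is \emph{iterated tubular} if its objects are divided into finite
layers $L_j$ $(j\in\ZZ)$, and there are convex subcategories $B_j$ (tubular)
and $C_j$ (tame concealed), such that for all $j$:
\begin{itemize}
\item[(1)] $B_{j-1}$ is a tubular coextension of $C_j$, and $B_j$ is a tubular
extension of $C_j$ with $L_j$ as its set of new vertices;
\item[(2)] the full subcategory $\Gamma_{\le j}$ on the layers of index at
most $j$ is a branch extension of $\Gamma_{<j}$ by pairwise orthogonal ray
modules from the family $\cT_\infty$ of $B_{j-1}$.
\end{itemize}
\end{definition}

Our negative result needs much less, namely that each $\Gamma_{\le j}$ is a
branch extension of $\Gamma_{<j}$ by indecomposable modules. The version used
in~\cite[Sec.~2.2]{GG} is the following.

\begin{definition}\label{def:strict}
$\Gamma$ is \emph{iterated tubular without branches} if there are convex
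subcategories $B_j$ (tubular) and $C_j$ (tame concealed), for $j\in\ZZ$, with
these properties. The algebras $B_{j-1}$ and $B_j$ arise from $C_j$ by
one-point coextensions, respectively extensions, with simple regular
$C_j$-modules. Every vertex and every arrow lies in some $B_j$. Every
indecomposable projective or injective module $R$ is supported on some $B_j$,
where $R$ is replaced by $R/\soc R$ if it is projective-injective.
\end{definition}

We need the following result, see~\cite{LM2} and also~\cite{HR,LM1}.

\begin{thm}[Lenzing-Meltzer]\label{thm:LM}
Let $T'\oplus T''$ be a basic tilting sheaf on $\XX$, with $T'$ a bundle and
$T''\ne0$ torsion. Then $\End(T')$ is tame concealed, and $\End(T'\oplus T'')$
is a tubular algebra which is a tubular extension of $\End(T')$. Dually,
$U=F^{-1}T''\oplus T'$ is a tilting object of $\cD$, and $\End(U)$ is a tubular
algebra which is a tubular coextension of $\End(T')$. Its family $\cT_\infty$
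consists of the modules $\Hom(U,X)$, where $X$ is an indecomposable torsion
sheaf with $\Hom(U,X[k])=0$ for $k\ne0$.
\end{thm}

\subsection{Galois coverings}\label{ssec:gal}
The natural grading of $\Lam$ is $\bigoplus_k\Hom_\cD(T,F^kT)$. Its part of
degree $0$ is $\End(T)$, and the remaining arrows have degree $1$. The
associated covering $\tL$ is the full subcategory of $\cD$ on the objects
$F^kT_i$. By~\cite{KZ,Zhu}, every indecomposable $\tL$-module is the
restriction of $\Hom_\cD(-,X)$ for an indecomposable $X\in\cD$. Its push-down
is $\Hom_\cC(T,X)$. We write $P_x$ for the projective module at a vertex $x$.

Any Galois covering $\Gamma\to\Lam$ induces a covering of quivers. The pull-up
functor commutes with radicals and tops, and it sends $P_x$ to the sum of the
projectives at the vertices over $x$, see~\cite{Ga}.

\section{One-parameter families}\label{sec:fam}
\subsection{Torsion summands}\label{ssec:torsion}
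Fix a point of weight $q$. Denote its simple sheaves by $S_a$, with $a$ read
modulo $q$ and $\tau S_a=S_{a-1}$. Let $[a,b]$ be the uniserial sheaf with
composition factors $S_a,\dots,S_b$, from socle to top. Then
$\Hom([a,b],[c,e])\ne0$ if and only if $a\le c\le b\le e$ holds after
translating $[c,e]$ by a multiple of $q$.

By Serre duality, the intervals of the summands of $T$, together with their
translates, are pairwise nested or \emph{separated}, which means that at least
one integer lies between them. In particular they have length less than $q$.
The maximal ones are called \emph{roots}. The next lemma is well known,
compare~\cite{LM2}.

\begin{lemma}\label{lem:tree}
\textup{(a)} If $w$ is a torsion summand and $V$ a bundle summand of $T$, then
$\Hom(V,-)$ vanishes on the composition factors of $\tau w$.

\textup{(b)} For each torsion summand $x=[a,b]$ there is a $g\in[a,b]$ such
that each of $[a,g-1]$ and $[g+1,b]$ is empty or a summand, and all other
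summands inside $x$ lie in one of these two. With these as left and right
children, the torsion summands form a disjoint union of branches. Every
non-zero map between them is injective or surjective.
\end{lemma}

\begin{proof}
(a) We have $\Hom(V,\tau w)=D\Ext^1(w,V)=0$, and $\Hom(V,-)$ is exact on
torsion sheaves.

(b) The maximal summands properly inside $x$ are separated, so they miss some
$g\in[a,b]$. The intervals $[a,g-1]$ and $[g+1,b]$ are nested with or
separated from every torsion summand. By (a) they have no extensions with the
bundle summands. Hence they lie in $\add T$. If two summands satisfy
$a\le c\le b\le e$, they are nested, so $a=c$ or $b=e$. Thus the non-zero maps
are, up to scalars, the inclusions along chains of left children and the
projections along chains of right children.
\end{proof}

Let $s$ be the number of bundle summands of $T$, and $t$ the degree of its
torsion part. A root of length $l=1,\dots,5$ carries a branch with $l$
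vertices, whose total length is at least $1,3,5,8,11$ respectively. The
lengths $l_i$ of the roots in one tube satisfy $\sum(l_i+1)\le q$. So the
total length of $k=1,\dots,q-1$ summands in one tube is at least
\[
1\ \ (q=2),\qquad 1,3\ \ (q=3),\qquad 1,2,5\ \ (q=4),\qquad
1,2,3,6,11\ \ (q=6).
\]
Multiplying by $p/q$ and distributing $n-s$ summands over the tubes, we obtain
$t\ge t_s$, where $t_s$ is given by the following table.
\begin{equation}\label{eq:ts}
\begin{array}{c|ccccccccc}
s&2&3&4&5&6&7&8&9&10\\\hline
(2,2,2,2)&4&3&2&1&0\\
(3,3,3)&9&7&5&3&2&1&0\\
(4,4,2)&12&9&6&4&3&2&1&0\\
(6,3,2)&20&15&11&8&5&3&2&1&0
\end{array}
\end{equation}

\begin{example}\label{ex:squid}
At each point of weight $q>1$ take the sheaf of length $q-1$ whose top receives
a non-zero map from $\cO$. Choose any branch with $q-1$ vertices having this
root. Together with $\cO$ and $\cO(\vec c)$ this gives a rigid sheaf with $n$
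summands, hence a tilting sheaf. It has $s=2$, and $t=t_2$ for a suitable
choice of the branches. If $q\ge4$ we can choose the root to be a fork. For
$q=4$ this is the branch $S_1\to[1,3]\to S_3$, up to numbering.
\end{example}

\subsection{Bundle summands}
Write $v_i=(r_i,d_i)$, and let $T_1,\dots,T_s$ be the bundle summands.

\begin{lemma}\label{lem:width}
There are integers $n_i$ with $|n_i|\le r_i$, $\sum n_ir_i=0$ and
$\sum n_id_i=p$. Consequently
\begin{equation}\label{eq:width}
\sum_{i=1}^s r_i\,|r_iy-d_i|\ge p\qquad\text{for all }y\in\RR,
\end{equation}
and the summands of $T$ have at least three different slopes.
\end{lemma}

\begin{proof}
Let $S$ be a simple sheaf at an ordinary point, so that $\tau S\cong S$ and
$\dim\Hom(T_i,S)=r_i$. A minimal right $\add T$-approximation gives an exact
sequence $0\to T^1\to T^0\to S\to0$. We have $\Ext^1(T,T^1)=0$ by the
approximation property, and $\Ext^1(T^1,T)=0$ since $\coh\XX$ is hereditary.
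So $T^1\in\add T$.

The multiplicity of $T_i$ in $T^0$ is at most $r_i$. Since $T^1\to T^0$ is a
radical map, the multiplicity of $T_i$ in $T^1$ is at most
$\dim\Ext^1(S,T_i)=r_i$. Let $n_i$ be the difference of the two
multiplicities. Then $p=\sum n_i(d_i-r_iy)$, which gives~\eqref{eq:width}.

Finally, move one slope of $T$ to $\infty$. By~\eqref{eq:width} the bundle
summands have at least two further slopes.
\end{proof}

\subsection{The families}
Call an indecomposable object of $\cD$ \emph{homogeneous} if it lies in a tube
of rank one. By Section~\ref{ssec:sheaves}, it has $v(X)=ph$ with
$0\ne h\in\ZZ^2$.

\begin{lemma}\label{lem:hom}
\textup{(a)} If $X$ is homogeneous with $v(X)=ph$, then $\Hom_\cC(T,X)$ has
dimension vector $\delta_T(h)$.

\textup{(b)} For each $d$, only finitely many non-homogeneous indecomposable
sheaves $X$ satisfy $\dim\Hom_\cC(T,X)=d$.
\end{lemma}

\begin{proof}
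(a) We may assume that $X$ is a sheaf. Since $\tau X\cong X$, we have
$\Hom_\cC(T_i,X)\cong\Hom(T_i,X)\oplus\Ext^1(T_i,X)$, and
$\bil{T_i,X}=\det(v_i,h)$ by~\eqref{eq:RR}. If the slopes of $T_i$ and $X$
differ, one of the two spaces vanishes. If they agree, both vanish, because
the rigid sheaf $T_i$ lies in another tube.

(b) The linear forms $\bil{\tau^kT_i-T_i,-}$ vanish on the radical, and the
classes of indecomposables have only finitely many residues modulo the
radical. Hence~\eqref{eq:RR} gives
$\bil{\tau^kT_i,X}=\det(v_i,v(X))/p+O(1)$, uniformly in $X$. Now
\[
\dim\Hom_\cC(T_i,X)\ge\max\{\bil{T_i,X},-\bil{\tau T_i,X}\},
\]
so $\dim\Hom_\cC(T,X)\ge\nm{v(X)}/p-O(1)$. This leaves finitely many values of
$v(X)$, and each is taken by only finitely many non-homogeneous sheaves.
\end{proof}

\begin{proposition}\label{prp:fam}
For $0\ne h\in\ZZ^2$, the modules $\Hom_\cC(T,X)$ with $X$ homogeneous and
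$v(X)=\pm ph$ form infinitely many isomorphism classes. They are members of a
single one-parameter family. Moreover, $\delta_T(h)$ determines $h$ up to
sign.
\end{proposition}

\begin{proof}
Moving the direction of $h$ to $\infty$, we may assume that $h=(0,k)$ with
$k\geq1$. The objects $X$ are then the indecomposable sheaves of length $k$ at
the ordinary points. These points form an affine curve with coordinate ring
$R=K[x,\psi^{-1}]$. The restriction $T_R$ of $T$ to this curve is a free
$R$-module, since the torsion summands live at the weighted points. Let $\Lam$
act on $M=\Hom_R(T_R,R)$ through the projection $\Lam\to\End(T)$.

As $\Ext^1(T,\tau^{-1}X)=0$, we have $\Hom_\cC(T,X)\cong M\otimes_RX$ as
$\Lam$-modules. The bimodule $R_k=(R\otimes_KR)/(x\otimes1-1\otimes x)^k$ is
free of rank $k$ on either side, and
$R_k\otimes_RR/(x-\xi)\cong R/(x-\xi)^k$. So $M\otimes_RR_k$ is the required
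family. Its members are indecomposable and pairwise non-isomorphic by
Section~\ref{ssec:ct}.

By Lemma~\ref{lem:width}, three of the $v_i$ are pairwise independent. The
corresponding squares $\det(v_i,-)^2$ span the space of quadratic forms on
$\RR^2$, so their values determine $\pm h$.
\end{proof}

\section{Counting lattice points}\label{sec:est}
\subsection{General setup}
In this section we move a non-zero lattice vector of least norm to $\infty$.
Its norm is then $\rho:=\nm{(0,1)}=\rk T$. Put
\[
f(y)=\nm{(1,y)}=t+\sum_{i=1}^s|r_iy-d_i|.
\]
This function is convex and $\rho$-Lipschitz, and $f(b)\ge\rho$ for $b\in\ZZ$.
Let $m$ be its minimum. The minimum is attained on an interval whose endpoints
are slopes of bundle summands. Let $\ell\ge0$ be the length of this interval.

\begin{lemma}\label{lem:m}
\begin{itemize}
\item[(a)] $\rho\ge s\ge2$, $m\ge s$ and $m\ge t+p/(\rho-s+1)$.
\item[(b)] If $\ell>0$, then $\rho$ is even, $m\ge t+\rho\ell/2$ and
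$m\ge\rho(2+\ell)/4$.
\item[(c)] If $\rho=2$, then $f(y)=t+\max\{p,|2y-d_1-d_2|\}$. Thus $\ell=p$ and
$m=t+p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first and last claims follow from~\eqref{eq:width} and
$r_i\le\rho-s+1$. For the second, fix $b\in\ZZ$ and omit from $f$ the terms
with $b<d_i/r_i<b+1$. Each omitted term is at most $r_i-1$ at $b$ and at
$b+1$. The rest is affine on $[b,b+1]$, and at both ends it is at least
$\rho-\sum_{i\le s}(r_i-1)=s$.

(b) Since $f$ is constant on the interval, the bundle summands with slopes on
either side of it have total rank $\rho/2$. This gives the first two claims.
Some integer is at distance at most $\max\{0,(1-\ell)/2\}$ from the interval,
so $m\ge\rho\min\{1,(1+\ell)/2\}$. This proves the last claim for $\ell\le2$.
For $\ell\ge2$ it follows from $m\ge\rho\ell/2$.

(c) Here $r_1=r_2=1$, and $|d_1-d_2|=p$ by Lemma~\ref{lem:width}.
\end{proof}

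\subsection{The linear bound}
\begin{proposition}\label{prp:lin}
For $d\ge1$, the number $\nu(d)$ of pairs $\pm h$ in $\ZZ^2$ with $\nm h=d$ is
at most $\theta d$.
\end{proposition}

\begin{proof}
At most one pair has the form $\pm(0,b)$, and it requires $d\ge\rho\ge2$. For
$a\ge1$ the equation $\nm{(a,b)}=af(b/a)=d$ has no solution $b$ if $am>d$, and
at most two if $am<d$. It has at most $a\ell+1$ integer solutions if $am=d$.
With $k=\lfloor d/m\rfloor$ we get
\[
\nu(d)\le 2k+1\quad\text{if }d>km,\qquad
\nu(d)\le(2+\ell)k\quad\text{if }d=km .
\]
If $k=0$, then $\nu(d)\le d/2$.

By $m\ge\max\{s,t_s\}$ and~\eqref{eq:ts} we have $m\ge5$ if $n\ge8$, and
$m\ge3$ if $n=6$. So for $k\ge1$ and $d>km$ we have $d\ge5k+1$, respectively
$d\ge3k+1$. In both cases $2k+1\le\theta d$.

It remains to show that $2+\ell\le\theta m$. This is clear if $\ell=0$, so let
$\ell>0$. Then $\rho$ is even. Lemma~\ref{lem:m}(b) settles the case
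$\rho\ge4/\theta$. For $\rho=2$ the ratio $(2+\ell)/m$ is at most
$(2+p)/(t_2+p)$, which equals $2/3$, $5/12$, $3/8$, $4/13$ in the four types.
Three cases are left.
\begin{itemize}
\item $n=6$ and $\rho=4$. We need $m\ge(8+4\ell)/3$. If $s\le3$, then
$m\ge3+2\ell$. If $s=4$, then $\ell$ is a positive integer and $m\ge2+2\ell$.
\item $n\ge8$ and $s\le4$, with $\rho\in\{4,6\}$. We need $m\ge4+2\ell$, and we
have $m\ge5+2\ell$.
\item $n\ge8$ and $s\in\{5,6\}$, with $\rho=6$. If $s=5$, then $2\ell\in\ZZ$ and
$m\ge\max\{5,3+3\ell\}$. If $s=6$, then $\ell\in\ZZ$ and
$m\ge\max\{6,2+3\ell\}$. Either way $m\ge4+2\ell$. \qedhere
\end{itemize}
\end{proof}

\subsection{The area}
\begin{proposition}\label{prp:area}
We have $\kappa_T\le\kappa$, with equality if and only if $\rho=2$ and $t=t_2$.
\end{proposition}

The proof takes up the rest of this section. For $a\ge0$ we have
\[
\nm{(a,b)}\ge ma\qquad\text{and}\qquad
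\nm{(a,b)}\ge ta+\Bigl|\rho b-a\sum_{i\le s}d_i\Bigr| .
\]
Hence $\kappa_T\le\int_0^{1/m}2(1-ta)\rho^{-1}\,da$, that is,
\begin{equation}\label{eq:area}
1/\kappa_T\ge\rho\,G(t,m),\qquad\text{where }G(t,m)=\frac{m^2}{2m-t}.
\end{equation}
If $\rho=2$, equality holds by Lemma~\ref{lem:m}(c), so
\[
\kappa_T=\frac{t+2p}{2(t+p)^2}.
\]
This is strictly decreasing in $t$, and it equals $\kappa$ for $t=t_2$.

From now on $\rho\ge3$, and we show that $\rho\,G(t,m)>1/\kappa$. On the region
$m\ge t$ the function $G$ increases in both variables. Thus
$G(t,m)\ge\gamma_s:=G(t_s,\max\{s,t_s\})$. We list the $\gamma_s$ for
$s=2,\dots,n$, and treat the pairs $(s,\rho)$ with $\rho\ge\max\{3,s\}$ for
which $\rho\gamma_s\le1/\kappa$. Unless another reason is given, the bound on
$m$ comes from Lemma~\ref{lem:m}(a).

\subsection{Cases $(2,2,2,2)$, $(3,3,3)$ and $(4,4,2)$}
For $(2,2,2,2)$ we have $1/\kappa=9$, and the $\gamma_s$ are
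$4,3,\frac83,\frac{25}9,3$. Only the pair $(3,3)$ remains, and
$3\,G(3,5)=\frac{75}7$.

For $(3,3,3)$ we have $1/\kappa=19.2$, and the $\gamma_s$ are
$9,7,5,\frac{25}7,\frac{18}5,\frac{49}{13},4$. Only $(5,5)$ remains, and
$5\,G(3,6)=20$.

For $(4,4,2)$ we have $1/\kappa=25.6$, and the $\gamma_s$ are
$12,9,6,\frac{25}6,4,\frac{49}{12},\frac{64}{15},\frac92$. The pairs $(4,4)$,
$(5,5)$, $(5,6)$, $(6,6)$ remain. They give
\[
4\,G(6,10)=\tfrac{200}7,\quad 5\,G(4,8)=\tfrac{80}3,\quad 6\,G(4,6)=27,\quad
6\,G(3,7)=\tfrac{294}{11}.
\]

\subsection{Case $(6,3,2)$}
Here $1/\kappa=42.25$, and the $\gamma_s$ are
$20,15,11,8,\frac{36}7,\frac{49}{11},\frac{32}7,\frac{81}{17},5$. Nine pairs
remain. Three of them, $(5,5)$, $(6,6)$ and $(6,8)$, give
\[
5\,G(8,14)=49,\qquad 6\,G(5,11)=\tfrac{726}{17}>42.7,\qquad
8\,G(5,7)=\tfrac{392}9 .
\]
For the other six we need more information on line bundles.

\begin{lemma}\label{lem:parity}
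At most three line bundle summands of $T$ have the same degree. If $T$ has
$k\ge1$ simple summands at the point of weight $6$, then for each $b\in\ZZ$ at
most $6-k$ line bundle summands have degree $b$ or $b+1$.
\end{lemma}

\begin{proof}
The Picard group has generators $\vec x_1,\vec x_2,\vec x_3$ with
$6\vec x_1=3\vec x_2=2\vec x_3=\vec c$, and $\tau$ is the twist by
$\vec\omega=\vec c-\vec x_1-\vec x_2-\vec x_3$. Let $\iota(\vec x)\in\ZZ/6$ be
the coefficient of $\vec x_1$. Then $(\deg,\iota)$ is an isomorphism onto
$\ZZ\times\ZZ/6$. It sends $\vec x_1$ to $(1,1)$ and $\vec\omega$ to $(0,-1)$.
Number the simples at the point of weight $6$ so that
$\Hom(\cO(\vec x),S_a)\ne0$ if and only if $a=\iota(\vec x)$.

Let $A$ and $B$ be the sets of values of $\iota$ on the line bundle summands
of degree $b$ and $b+1$. Let $Z$ be the set of $a$ such that $S_{a+1}$ is a
summand. Since $\Ext^1(X,\tau X)\ne0$, none of $A,B,Z$ contains two consecutive
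residues. This proves the first claim.

By Lemma~\ref{lem:tree}(a), $Z$ is disjoint from $A$ and from $B$. Also $A+2$
is disjoint from $B$, because $\vec y+\vec\omega=\vec x+\vec x_1$ implies
$\Ext^1(\cO(\vec y),\cO(\vec x))\ne0$. If each of the three sets has at most
two elements, we are done. Otherwise one of them is a full parity class. The
other two then lie in the opposite class, and together they have at most three
elements.
\end{proof}

Write $f=t+\alpha+\beta$, where $\alpha$ collects the terms of the line
bundles. The function $\alpha$ is affine between consecutive integers. If all
$r_i\le2$, then $\alpha+2\beta\ge6$ by~\eqref{eq:width}. Let $y$ be a slope of a
bundle summand with $f(y)=m$. If $\rho=s+1$, there is one summand of rank $2$,
and
\begin{equation}\label{eq:alt}
\text{either }\ y\in\ZZ\text{ and }m\ge\rho,\qquad\text{or }\
y\in\tfrac12+\ZZ\text{ and }\alpha(y)\ge6 .
\end{equation}

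For $(s,\rho)=(6,7)$ there are five line bundles, so $\alpha\ge2$ by
Lemma~\ref{lem:parity}. Hence $\alpha+\beta\ge4$ and $m\ge9$. We get
$7\,G(5,9)=\frac{567}{13}>43$.

For $(8,9)$ there are seven line bundles. In the second alternative
of~\eqref{eq:alt} we have $\alpha(y)\in\frac12+\ZZ$, so $\alpha(y)\ge6.5$. In
both alternatives $m\ge8.5$, and $9\,G(2,8.5)=43.35$.

Finally consider $(7,7)$, $(7,8)$, $(7,9)$ and $(8,8)$. If $t>t_s$, then
Lemma~\ref{lem:m}(a), and~\eqref{eq:alt} for the pair $(7,8)$, give
respectively
\[
7\,G(4,10)=43.75,\quad 8\,G(4,8)=\tfrac{128}3,\quad 9\,G(4,7)=44.1,\quad
8\,G(3,9)=43.2 .
\]
If $t=t_s=10-s$, then all $10-s$ torsion summands have degree $1$, so they are
simple sheaves at the point of weight $6$. Let $e$ be the number of line
bundle summands. For $b\in\ZZ$, the number $\alpha(b)$ is at least the number
of line bundle summands with degree outside $\{b-1,b\}$ plus the number with
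degree outside $\{b,b+1\}$. So Lemma~\ref{lem:parity} yields
$\alpha\ge2(e-s+4)$ everywhere.

Thus $\alpha\ge8$ if $e=s$, and $\alpha\ge6$ if $e=s-1$. The case $e=s-2$
occurs only for $(7,9)$, with two summands of rank $2$. There $\alpha\ge4$, and
hence $\alpha+\beta\ge5$. The four pairs now give
\[
7\,G(3,11)=\tfrac{847}{19},\quad 8\,G(3,9)=43.2,\quad
9\,G(3,8)=\tfrac{576}{13},\quad 8\,G(2,10)=\tfrac{400}9 .
\]
All these numbers exceed $42.25$. This proves Proposition~\ref{prp:area}.\qed

\section{Iterated tubular coverings}\label{sec:cov}
\subsection{Layers}
Let $\cdots<\varphi_j<\varphi_{j+1}<\cdots$ be the phases of the objects of
$\tL$. This set of numbers is invariant under translation by $1$. Let $L_j$,
$C_j$ and $B_j$ be the full subcategories of $\tL$ on the objects with phase in
\[
\{\varphi_j\},\qquad(\varphi_j-1,\varphi_j),\qquad(\varphi_j-1,\varphi_j]
\]
respectively. They are convex, and $B_{j-1}$ corresponds to
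$[\varphi_j-1,\varphi_j)$.

When we study $L_j$, we move $\varphi_j$ to $\infty$. Then $L_j$ consists of the
torsion summands of $T$, and $C_j$ of the bundle summands. By
Lemma~\ref{lem:tree}, every layer is a disjoint union of branches, and the
edges of these branches are arrows of $\tL$. Condition (iii) of
Theorem~\ref{thm:cover} says that there are no forks.

\begin{proposition}\label{prp:chain}
The categories $L_j,C_j,B_j$ satisfy condition \textup{(1)} of
Definition~\ref{def:it}. Every convex subcategory of $\tL$ which is tame
concealed or tubular is one of the $C_j$ or $B_j$. Every indecomposable
$\tL$-module is supported on $B_{j-1}\cup B_j$ for some $j$.
\end{proposition}

\begin{proof}
The first claim is Theorem~\ref{thm:LM}. The module $\Hom_\cD(-,X)$ is
supported on the phases in $[\varphi(X)-1,\varphi(X)]$, which gives the last
claim.

A tame concealed or tubular algebra has infinitely many sincere indecomposable
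modules of some fixed dimension. If it is a convex subcategory of $\tL$, we
extend these modules by zero. Having the same finite support, they come from
different $F$-orbits in $\cD$. By Lemma~\ref{lem:hom}(b), one of them comes
from a homogeneous $X$. By Lemma~\ref{lem:hom}(a), its support consists of all
objects with phase in $(\varphi(X)-1,\varphi(X))$. This is some $C_j$ or $B_j$.
\end{proof}

Denote by $E_b$ the restriction of $\Hom_\cD(-,S_b)$ to $\tL_{<j}$. It is
supported on $B_{j-1}$, whose objects are those of $C_j$ and $F^{-1}L_j$.

\begin{lemma}\label{lem:E}
Let $x=[a,b]\in L_j$ belong to the branch with root $w=[a_0,b_0]$.
\begin{itemize}
\item[(a)] The projection $x\to S_b$ identifies the restriction of $P_x$ to
$\tL_{<j}$ with $E_b$.
\item[(b)] $E_b$ is non-zero on $C_j$ if and only if $b=b_0$.
\item[(c)] For $y\in L_j$ we have $E_b(F^{-1}y)\ne0$ if and only if $y$ has
socle $S_{b+2}$.
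\end{itemize}
\end{lemma}

\begin{proof}
For $V\in C_j$, the functor $\Hom(V,-)$ is exact on torsion sheaves and
vanishes on $S_{a_0-1},\dots,S_{b_0-1}$. This proves (a) on $C_j$, and the
``only if'' part of (b). If $E_{b_0}$ also vanished on $C_j$, the branch would
be a connected component of the tubular algebra $B_j$, which is impossible.

For $y\in L_j$, Serre duality gives
$\Hom(F^{-1}y,-)\cong D\Hom(-,\tau^2y)$. This proves (c). Suppose that there is
a non-zero map $x\to\tau^2y$. Then we can write $y=[c,e]$ with
$a\le c-2\le b\le e-2$. The intervals of $x$ and $y$ are not nested, so they
are separated, and $c=b+2$. Hence the map factors through $S_b$. So
$\Hom(S_b,\tau^2y)\to\Hom(x,\tau^2y)$ is bijective, which completes (a).
\end{proof}

\subsection{The case without forks}
\begin{proposition}\label{prp:pos}
If no layer contains a fork, then $\tL$ is iterated tubular.
\end{proposition}

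\begin{proof}
We verify condition (2) of Definition~\ref{def:it}, in the notation of
Lemma~\ref{lem:E}. Suppose that $b<b_0$ and $E_b\ne0$. Then there is a summand
$y=[b+2,e]$. It is not separated from $w$, so it lies inside $w$. The smallest
summand containing both $x$ and $y$ has two children, contrary to our
assumption.

So the restriction of $P_x$ is zero unless $x$ is a quotient of $w$. In that
case $w\to x$ identifies it with $E_{b_0}$. This says that $\tL_{\le j}$ is the
branch extension of $\tL_{<j}$ by the modules $E_{b_0}$, one for each root.

Let $U$ be the sum of the objects of $B_{j-1}$. For a torsion sheaf $X$, we
have $\Hom(U,X[k])=0$ for all $k\ne0$ if and only if $\Hom(\tau y,X)=0$ for all
$y\in L_j$. Since $w$ is a root, no $y\in L_j$ has the composition factor
$S_{b_0+1}$. Hence no $\tau y$ has the composition factor $S_{b_0}$, and all
sheaves $[b_0,e]$ with $e\ge b_0$ satisfy the condition.

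By Theorem~\ref{thm:LM}, these sheaves define modules in the family
$\cT_\infty$ of $B_{j-1}$, and $\Hom(U,-)$ is fully faithful on that family.
They are exactly the indecomposable torsion sheaves which receive a non-zero
map from $S_{b_0}$. This map is unique up to a scalar, and the inclusions
$[b_0,e]\to[b_0,e+1]$ are irreducible. Thus $E_{b_0}$ is a ray module. Different
roots have different tops, so these ray modules are pairwise orthogonal.
\end{proof}

\subsection{The case with a fork}
\begin{lemma}\label{lem:paths}
In the quiver of $\tL$, every root is the end of an infinite oriented path
$\cdots\to\bullet\to\bullet$ whose last arrow starts in a lower layer. The left
child of a fork is also the end of an infinite oriented path.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:E}, every morphism from $C_j$ to a branch of $L_j$ factors
through the root, and some such morphism is non-zero. So each root of $L_j$
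receives an arrow from $C_j$, and only the roots do.

The duality $\mathbf R\mathcal Hom(-,\cO)$ of $\cD$ reverses the order of
phases and preserves quasi-lengths. Applying it, we see that an arrow which
raises the phase by an amount strictly between $0$ and $1$ also starts in a
root. The first claim follows by induction.

Let $x$ be a fork with children $y=[a,g-1]$ and $z=[g+1,b]$. By
Lemma~\ref{lem:E} we have $\Hom(F^{-1}z,y)\ne0$. So there is an oriented path
$F^{-1}y\to F^{-1}x\to F^{-1}z\to\cdots\to y$, and we concatenate its translates.
\end{proof}

\begin{lemma}\label{lem:rad}
Let $x$ have the left child $y$. In the quiver of $\Lam$ there is exactly one
arrow from $y$ to $x$. Over $\Lam$ we have $\rad P_x=M\oplus M'$, where the top
of $M$ is concentrated at $y$ and the top of $M'$ vanishes at $y$.
\end{lemma}

\begin{proof}
We work over $\tL$, with $x=[a,b]\in L_j$, and then push down. Let $M$ be the
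image of $P_y\to P_x$. It vanishes on $\tL_{<j}$ by Lemma~\ref{lem:E}(a), since
$y\to x\to S_b$ is zero. So $M$ agrees with $\rad P_x$ on those objects of $L_j$
which are proper subsheaves of $x$, and it is zero elsewhere.

Let $M'$ agree with $\rad P_x$ on all other objects, and be zero on those
subsheaves. To see that $M'$ is a submodule, consider a composite
$y'\to u\to x$, where $y'\in L_j$ is a proper subsheaf of $x$ and $u\to x$ lies in
$M'$. If it is non-zero, then $u\in L_j$ and $u\to x$ is a proper epimorphism.
The composite then kills the socle of $y'$. This is impossible, because every
non-zero map $y'\to x$ is injective. Hence $\rad P_x=M\oplus M'$.

Finally, $\Hom(F^ky,x)=0$ unless $k\in\{0,-1\}$. The map
$\Ext^1(\tau x,x)\to\Ext^1(\tau y,x)$ is surjective, so every morphism
$F^{-1}y\to x$ factors through $F^{-1}x$. Thus there is no arrow from $F^ky$ to
$x$ for $k\ne0$.
\end{proof}

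\begin{proposition}\label{prp:neg}
If some layer contains a fork, then no Galois covering $\Gamma$ of $\Lam$ can
be divided into finite layers, indexed by $\ZZ$, such that each
$\Gamma_{\le j}$ is a branch extension of $\Gamma_{<j}$ by indecomposable
modules.
\end{proposition}

\begin{proof}
Let $x_0,\dots,x_r$ be the walk in a branch of $\tL$ from the root $x_0$ to a
fork $x_r$, and let $x_{r+1}$ be the left child of $x_r$. By
Lemma~\ref{lem:paths}, we can extend it to a walk
\[
\cdots\to x_{-2}\to x_{-1}\to x_0\;\text{---}\;x_1\;\text{---}\cdots
\text{---}\;x_r\leftarrow x_{r+1}\leftarrow x_{r+2}\leftarrow\cdots .
\]
This walk is reduced, that is, no arrow is immediately followed by its
inverse. If two consecutive arrows of the walk both end in $x_i$, then
$0\le i\le r$ and $x_{i+1}$ is the left child of $x_i$. Project the walk to the
quiver of $\Lam$, and lift it to a reduced walk in the quiver of $\Gamma$.

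Suppose that $\Gamma$ has layers as in the statement. Arrows never lower the
layer, and the layers are finite without oriented cycles. So the index of the
layer tends to $-\infty$ at both ends of the walk.

Take a maximal run of consecutive vertices of the walk in the highest layer
that it meets. The run lies in one branch of $\Gamma$. Its first and last
vertices receive arrows from lower layers, so both are the root of that
branch. A reduced closed walk in a tree is trivial, so the run is a single
vertex $x'$.

This vertex lies over some $x_i$ which has the left child $y=x_{i+1}$. One of
its two neighbours in the walk lies over $y$. The other does not, by the first
claim of Lemma~\ref{lem:rad}.

Let $E$ be the indecomposable module used to attach the branch with root $x'$.
Then $\rad P_{x'}$ is the direct sum of $E$ and a module supported on the
branch. So the top of $E$ is non-zero at both neighbours.

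On the other hand, $E$ is a direct summand of the pull-up of
$\rad P_{x_i}=M\oplus M'$. As $\End(E)$ is local, it is a summand of the pull-up
of $M$ or of the pull-up of $M'$. In the first case its top is concentrated
over $y$, and in the second case its top vanishes over $y$. Both are
contradictions.
\end{proof}

\subsection{Coverings without branches}
\begin{proposition}\label{prp:strict}
$\tL$ is iterated tubular without branches if and only if all $T_i$ are
quasi-simple.
\end{proposition}

\begin{proof}
By Proposition~\ref{prp:chain}, the chain in Definition~\ref{def:strict} must be
our chain $(B_j,C_j)$, up to a shift of the index. Indeed, the only convex
tubular extension of $C_j$ is $B_j$, and its only convex tubular coextension is
$B_{j-1}$. So the definition forces every branch to be a single vertex. By
Lemma~\ref{lem:tree}, this means that all $T_i$ are quasi-simple.

Conversely, suppose that they are. Then the extensions and coextensions of
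Theorem~\ref{thm:LM} have no branches. By Lemma~\ref{lem:E}, the projective
$P_x$ with $x\in L_j$ is supported on $B_j$ unless $x\cong\tau^2y$ for some
$y\in L_j$.

In that case $P_x\cong D\Hom(F^{-1}y,-)$ is injective, and its socle is its only
composition factor outside $B_j$. Since $P_x$ is non-zero on $C_j$, this socle
lies in $\rad^2P_x$. Hence every arrow ending in $x$ lies in $B_j$. The
condition on injective modules follows by duality.
\end{proof}

\section{Proofs of Theorems~\ref{thm:growth} and~\ref{thm:cover}}
\subsection{Proof of Theorem~\ref{thm:growth}}
By Section~\ref{ssec:ct} and Lemma~\ref{lem:hom}, all but finitely many
indecomposable modules of dimension $d$ come from homogeneous objects $X$ with
$v(X)=ph$ and $\nm h=d$. By Proposition~\ref{prp:fam}, one family suffices for
each pair $\pm h$. Different pairs give different dimension vectors, each
shared by infinitely many indecomposables, so they need different families.
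This proves the formula for $\mu_\Lam(d)$. The asymptotic statement is the
usual lattice point estimate for the dilates of a polygon. Thus (a) holds, and
(b) follows from Propositions~\ref{prp:lin} and~\ref{prp:area}.

For (c), take $T$ as in Example~\ref{ex:squid} with $t=t_2$. Then $\rho=2$, so
$\kappa_T=\kappa$ and $\mu_\Lam(2)=1$. It remains to attain $\theta=3/4$ in type
$(2,2,2,2)$.

For each $\XX$ of this type, the algebra given by $(Q^{(2)},W^{(2)}_\lambda)$
in~\cite[Fig.~1]{GG} is a tubular Jacobian algebra, for a suitable $\lambda$.
Its six vertices form three cyclically ordered pairs, with an arrow from each
vertex to both vertices of the next pair. Factoring out the idempotents of any
one pair gives a hereditary algebra of type $\widetilde A_3$. So there are
three different dimension vectors of total dimension $4$ which carry a family,
and $\mu_\Lam(4)=3$.\qed

\subsection{Proof of Theorem~\ref{thm:cover}}
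Part (a) is Proposition~\ref{prp:chain}. In (b), the implication
(i)$\Rightarrow$(ii) is trivial, (ii)$\Rightarrow$(iii) is
Proposition~\ref{prp:neg}, and (iii)$\Rightarrow$(i) is
Proposition~\ref{prp:pos}. A fork has quasi-length at least $3$, so it lies in
a tube of rank at least $4$. Such tubes do not exist in types $(2,2,2,2)$ and
$(3,3,3)$. In the other two types, Example~\ref{ex:squid} provides tilting
sheaves with a fork.

The criterion in (c) is Proposition~\ref{prp:strict}. In type $(2,2,2,2)$ every
indecomposable rigid sheaf is quasi-simple. In the other types, the tilting
sheaves of Example~\ref{ex:squid} have a summand which is not.\qed

\begin{thebibliography}{99}
\bibitem{ABS} I. Assem, T. Brüstle, R. Schiffler:
\emph{On the Galois coverings of a cluster-tilted algebra.}
J. Pure Appl. Algebra \textbf{213} (2009), 1450--1463.

\bibitem{BKL} M. Barot, D. Kussin, H. Lenzing:
\emph{The cluster category of a canonical algebra.}
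Trans. Amer. Math. Soc. \textbf{362} (2010), 4313--4330.

\bibitem{PT} J.A. de la Peña, B. Tomé:
\emph{Iterated tubular algebras.}
J. Pure Appl. Algebra \textbf{64} (1990), 303--314.

\bibitem{FG} C. Fu, S. Geng:
\emph{On cluster categories of weighted projective lines with at most three
weights.} \url{arXiv:2004.10595}.

\bibitem{Ga} P. Gabriel:
\emph{The universal cover of a representation-finite algebra.}
Lecture Notes in Math. \textbf{903}, Springer, 1981, 68--105.

\bibitem{GL} W. Geigle, H. Lenzing:
\emph{A class of weighted projective curves arising in representation theory of
finite-dimensional algebras.}
Lecture Notes in Math. \textbf{1273}, Springer, 1987, 265--297.

\bibitem{GG} Ch. Geiss, R. González-Silva:
\emph{Tubular Jacobian algebras.} \url{arXiv:1306.3935}.

\bibitem{GLS} Ch. Geiss, D. Labardini-Fragoso, J. Schröer:
\emph{The representation type of Jacobian algebras.}
Adv. Math. \textbf{290} (2016), 364--452.

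\bibitem{HR} D. Happel, C.M. Ringel:
\emph{The derived category of a tubular algebra.} In: Representation theory I
(Ottawa, 1984), Springer, 1986, 156--180.

\bibitem{Ke} B. Keller:
\emph{On triangulated orbit categories.}
Documenta Math. \textbf{10} (2005), 551--581.

\bibitem{KR} B. Keller, I. Reiten:
\emph{Cluster-tilted algebras are Gorenstein and stably Calabi-Yau.}
Adv. Math. \textbf{211} (2007), 123--151.

\bibitem{KZ} S. Koenig, B. Zhu:
\emph{From triangulated categories to abelian categories: cluster tilting in a
general framework.} Math. Z. \textbf{258} (2008), 143--160.

\bibitem{LM1} H. Lenzing, H. Meltzer:
\emph{Sheaves on a weighted projective line of genus one, and representations
of a tubular algebra.} CMS Conf. Proc. \textbf{14} (1993), 313--337.

\bibitem{LM2} H. Lenzing, H. Meltzer:
\emph{Tilting sheaves and concealed-canonical algebras.}
CMS Conf. Proc. \textbf{18} (1996), 455--473.

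\bibitem{LM3} H. Lenzing, H. Meltzer:
\emph{The automorphism group of the derived category for a weighted projective
line.} Comm. Algebra \textbf{28} (2000), 1685--1700.

\bibitem{Ri1} C.M. Ringel:
\emph{Tame algebras and integral quadratic forms.}
Lecture Notes in Math. \textbf{1099}, Springer, 1984.

\bibitem{Ri2} C.M. Ringel:
\emph{Cluster-concealed algebras.} Adv. Math. \textbf{226} (2011), 1513--1537.

\bibitem{Zhu} B. Zhu:
\emph{Cluster-tilted algebras and their intermediate coverings.}
\url{arXiv:0808.2352}.
\end{thebibliography}
\end{document}
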